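\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\diag}{\mathop{\rm diag}}
\begin{document}

\title{Spontaneous CP violation without a strong CP phase in the 3-3-1 model with right-handed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spontaneous CP violation in the three-triplet 3-3-1 model with right-handed neutrinos can reproduce the quark masses and the CKM matrix, while the quark mass determinant is automatically real at tree level. No field is added and CP is the only global symmetry imposed. We derive the complete one-loop correction to the strong CP phase and find a technically natural, realistic choice of couplings for which it vanishes. For this choice, higher loops begin at sixth order in the small Yukawa couplings.
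\end{abstract}

\maketitle

\section{Introduction}

CP may be broken by the couplings of a gauge theory~\cite{KM} or by its vacuum~\cite{lee}. The second option, spontaneous CP violation (SCPV), must pass two tests. It has to produce the large phase of the CKM matrix, and it has to respect the limit $|\bar\theta|\lesssim10^{-10}$ that the neutron electric dipole moment places on the strong CP phase~\cite{edm}. These demands usually conflict, since a phase in the quark mass matrices tends to appear in their determinant.

Nelson and Barr resolved the conflict with vector-like quarks and a special mass texture~\cite{NB}, which the simplest model enforces by a discrete symmetry~\cite{BBP}. Other constructions use flavor symmetries to keep the determinant real~\cite{flavor}. The texture can also follow from a larger gauge group with suitably chosen extra fermions~\cite{auto}. In trinification the extra quarks are already present, but the minimal scalar potential has to be tuned~\cite{ohmer}. Radiative corrections are a further obstacle to such models~\cite{dine,VV}.

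In $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$ (3-3-1) models the two questions have been treated separately. SCPV was obtained with a scalar sextet in Ref.~\cite{dumm}. Doff, Pires and Rodrigues da Silva observed that one vacuum phase survives with three triplets in the version with right-handed neutrinos~\cite{DPR}. They did not consider $\bar\theta$, and we shall see that at tree level their couplings leave that phase undetermined and three quarks massless. Later studies of CP concerned the scalar sector~\cite{rojas,kannike}. The strong CP problem has been approached through the Peccei--Quinn symmetry of the Yukawa couplings, noticed by Pal, which needs extra scalars to give an invisible axion~\cite{pal,MS}.

In this work we show that the three-triplet model can pass both tests without an axion. Our results are the following.
\begin{enumerate}
\item[(i)] For the most general renormalizable Lagrangian with real couplings and a nonzero trilinear term, $\bar\theta$ is $0$ or $\pi$ at tree level in every vacuum with massive quarks. The sign of one coupling decides between the two.
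\item[(ii)] An open set of potentials has a neutral, CP violating global minimum with no physical Goldstone boson. When $SU(3)_L$ is broken at a high scale, real Yukawa couplings give any prescribed quark masses and CKM matrix.
\item[(iii)] The one-loop correction to $\bar\theta$ is given by Eq.~(\ref{master}). It vanishes on a set of couplings that is selected by approximate symmetries and still allows any CKM matrix. There the higher loops begin at sixth order in the small Yukawa couplings.
\end{enumerate}
We are not aware of an earlier 3-3-1 model with these properties. In contrast with Refs.~\cite{BBP,flavor,auto,ohmer}, result (i) needs no texture symmetry, no added field and no relation among the couplings.

Sec.~II fixes the notation and Sec.~III treats the vacuum. Results (i) and (ii) are completed in Sec.~IV, and (iii) is obtained in Sec.~V. Sec.~VI contains the conclusions. The one-loop formula is derived in the Appendix.

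\section{The model}

The left-handed quarks of the model~\cite{model} are
\begin{equation}
Q_{iL}=(d_i,\,-u_i,\,d_i')_L^T\sim(3,\bar3,0),\qquad
Q_{3L}=(u_3,\,d_3,\,u_3')_L^T\sim(3,3,1/3),
\end{equation}
with $i=1,2$. We collect the four right-handed singlets of charge $2/3$ in a vector $u_R$, and the five of charge $-1/3$ in a vector $d_R$. The scalars are $\eta,\chi\sim(1,3,-1/3)$ and $\rho\sim(1,3,2/3)$. We take them as the columns of a matrix,
\begin{equation}
\Psi=(\eta,\rho,\chi),\qquad \Delta=\det\Psi=\epsilon^{ijk}\eta_i\rho_j\chi_k .
\end{equation}
CP acts as $\Psi\to\Psi^*$. It makes all couplings real and restricts $\theta_{\rm QCD}$ to $0$ or $\pi$.

Every $SU(3)_L$ invariant polynomial is built from $\Psi^\dagger\Psi$, $\Delta$ and $\Delta^*$. Since $\Delta$ is cubic, it cannot multiply another invariant in a renormalizable potential. The most general potential is therefore
\begin{equation}
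V=P(\Psi^\dagger\Psi)+f(\Delta+\Delta^*),
\label{Vgen}
\end{equation}
where $P$ has degree at most two. We assume $f\neq0$ throughout.

The most general quark Yukawa interactions are
\begin{align}
-{\cal L}_Y={}&\bar Q_{3L}\left[\eta\,(h_\eta\cdot u_R)+\rho\,(g_3\cdot d_R)+\chi\,(h_\chi\cdot u_R)\right]\nonumber\\
&+\bar Q_{iL}\left[\eta^*(g_{i\eta}\cdot d_R)+\rho^*(h_i\cdot u_R)+\chi^*(g_{i\chi}\cdot d_R)\right]+{\rm H.c.}
\label{yuk}
\end{align}
The four vectors $h$ are the rows of a real $4\times4$ matrix $Y_u$. The five vectors $g$ are the rows of a real $5\times5$ matrix $Y_d$. The couplings of Ref.~\cite{DPR} have $h_\eta=h_\chi$ and $g_{i\eta}=g_{i\chi}$, so both matrices have rank at most three there.

The leptons are $L_{a}\sim(1,3,-1/3)$ and $e_{aR}\sim(1,1,-1)$. Their renormalizable couplings, $\bar L\rho\, e_R$ and $\epsilon^{ijk}L_iL_j\rho_k$, are real and involve only $\rho$. Any phase of $\rho$ can be absorbed in the lepton fields, so these couplings respect all the transformations used below.

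\section{Spontaneous CP violation}

Under $\Psi\to e^{i\omega}\Psi$ the function $P$ is unchanged, while $\Delta\to e^{3i\omega}\Delta$. Differentiating Eq.~(\ref{Vgen}) with respect to $\omega$, we find that every stationary point obeys
\begin{equation}
\im\Delta=0 .
\label{real}
\end{equation}
This leaves the phase of $\eta^\dagger\chi$, which is the one identified in Ref.~\cite{DPR}. The potential used there is invariant under $\eta\to e^{i\omega}\eta$, $\chi\to e^{-i\omega}\chi$, and so cannot fix it. We now show that the general potential can.

Define $\xi=\chi\times\eta$ and
\begin{equation}
K_0=\eta^\dagger\eta+\chi^\dagger\chi,\qquad
K_1+iK_2=2\eta^\dagger\chi,\qquad
K_3=\eta^\dagger\eta-\chi^\dagger\chi .
\end{equation}
Of the four $K$'s only $K_2$ is odd under CP. We have
\begin{equation}
\Delta=\rho\cdot\xi,\qquad K_1^2+K_2^2+K_3^2=K_0^2-4|\xi|^2 .
\label{ident}
\end{equation}

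In a neutral vacuum, the first and third components of $\eta$ and $\chi$ form a $2\times2$ matrix. Its singular value decomposition and a gauge transformation allow us to write
\begin{equation}
\eta=b_2^*\,\phi+b_1\sigma,\qquad \chi=-b_1^*\,\phi+b_2\sigma,\qquad
\langle(\phi,\rho,\sigma)\rangle=\diag(v_1,v_2,v_3),
\label{vac}
\end{equation}
with $|b_1|^2+|b_2|^2=1$. If $\Delta\ne0$, Eq.~(\ref{real}) and a choice of sign for $\rho$ make all $v_r$ positive. We take $v_3>v_1$ and $v_1^2+v_2^2=(174~{\rm GeV})^2$. In this vacuum
\begin{equation}
K_1+iK_2=2(v_3^2-v_1^2)\,b_1^*b_2,\qquad K_3=(v_3^2-v_1^2)(|b_1|^2-|b_2|^2),
\label{Kvac}
\end{equation}
so the order parameter of CP is $n=2\im(b_1^*b_2)$.

Consider the following case of Eq.~(\ref{Vgen}):
\begin{align}
V={}&\lambda_1(K_0-v_1^2-v_3^2)^2+\lambda_2(\rho^\dagger\rho-v_2^2)^2+\lambda_3|\xi-\mu\rho^*|^2\nonumber\\
&+\lambda_4\left[(K_1-k_1)^2+(K_3-k_3)^2\right].
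\label{Vex}
\end{align}
Here all $\lambda$'s are positive, $\mu=v_1v_3/v_2$, and $k_1^2+k_3^2<(v_3^2-v_1^2)^2$. The trilinear coupling is $f=-\lambda_3\mu$.

This potential is non-negative. By Eq.~(\ref{Kvac}) it vanishes on the configuration (\ref{vac}) for suitable $b_1,b_2$. At a global minimum, therefore, every square vanishes. Contracting $\xi=\mu\rho^*$ with $\eta$, $\chi$ and $\rho$, and using Eq.~(\ref{ident}), gives
\begin{equation}
\rho^\dagger\eta=\rho^\dagger\chi=0,\qquad \Delta=v_1v_2v_3,\qquad
K_2=\pm\sqrt{(v_3^2-v_1^2)^2-k_1^2-k_3^2}\,.
\label{minima}
\end{equation}
By the polar decomposition, the ten real quantities $(\Psi^\dagger\Psi,\arg\Delta)$ are coordinates on the $SU(3)_L$ orbits of invertible $\Psi$. All ten are now fixed up to the sign of $K_2$. The global minima thus form exactly two gauge orbits, which are neutral and are exchanged by CP. Any $0<|n|\le1$ can be obtained by choosing $k_1$ and $k_3$.

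A massless fluctuation must leave each squared expression in Eq.~(\ref{Vex}) unchanged at first order. We can linearize the steps leading to Eq.~(\ref{minima}). Since $K_2\ne0$, they show that such a fluctuation leaves all ten coordinates unchanged and is a gauge transformation. Hence the ten physical scalars are massive. For $v_3\gg v_{1,2}$ the light one has $\delta v_1/v_1\simeq\delta v_2/v_2$ and mass $m_h^2\simeq4\lambda_2v_2^4/(v_1^2+v_2^2)$, which can be set to the observed value.

These properties survive any sufficiently small real change of the couplings. The quartic part of Eq.~(\ref{Vex}) is positive definite, so the global minima stay near the two orbits. Nondegeneracy leaves exactly one minimizing orbit near each, and CP exchanges them. They remain neutral, because $U(1)_N$ would turn a nonzero $\rho^\dagger\eta$ or $\rho^\dagger\chi$ into a circle of minimizing orbits. SCPV therefore occurs on an open set of potentials.

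The case $k_1=k_3=0$ will be important later. The potential is then invariant under real $SO(2)$ rotations of $(\eta,\chi)$, and we may take $(b_1,b_2)=(1,i)/\sqrt2$, so that $n=1$. CP exchanges $\phi$ and $\sigma^*$ up to a phase. It is broken simply because $v_1\neq v_3$.

\section{Quark sector}

From Eq.~(\ref{yuk}), the mass matrix of all nine quarks factorizes as
\begin{equation}
{\cal M}=(\Psi\oplus\Psi^*\oplus\Psi^*)\,{\cal Y},
\label{factor}
\end{equation}
where ${\cal Y}$ is $Y_u\oplus Y_d$ with its rows permuted. Consequently
\begin{equation}
\det{\cal M}=\pm|\Delta|^2\,\Delta^*\det Y_u\,\det Y_d .
\label{det}
\end{equation}
The only vacuum phase in the determinant is that of $\Delta$, which Eq.~(\ref{real}) fixes. Whenever the quarks are massive we obtain
\begin{equation}
\bar\theta_{\rm tree}=\theta_{\rm QCD}+\arg\det{\cal M}\in\{0,\pi\}.
\label{tree}
\end{equation}
Reversing the sign of $\det Y_d$ exchanges the two values, and we choose $\bar\theta_{\rm tree}=0$. This proves (i). In the language of Ref.~\cite{pal}, a single real coupling breaks the Peccei--Quinn symmetry, and it holds the would-be axion at a CP conserving value.

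It remains to show that $n\ne0$ gives a realistic CKM matrix. In the up sector we choose
\begin{equation}
Y_u=\diag(m_u/v_2,\ m_c/v_2,\ y,\ y),\qquad y=m_t/v_1,
\label{Yu}
\end{equation}
with rows ordered as $h_1,h_2,h_\eta,h_\chi$. The rows of the up mass matrix are then orthogonal. No left-handed rotation is needed, and the masses are $m_u$, $m_c$, $m_t$ and $M_T=m_tv_3/v_1$.

In the down sector put $z_i=b_1g_{i\eta}+b_2g_{i\chi}$ and $c=b_1^2+b_2^2$. For $n\ne0$ the numbers $b_1,b_2$ are linearly independent over the reals. Real couplings can therefore give any $z_i\in\mathbb C^5$. Using the identity
\[
(b_2,-b_1)=\frac in\left[(b_1,b_2)-c\,(b_1^*,b_2^*)\right],
\]
we find that the rows of the down mass matrix belonging to $d_{iL}$, $d_{3L}$ and $d'_{iL}$ are
\begin{equation}
\frac{iv_1}{n}(z_i-c\,z_i^*),\qquad v_2\,g_3,\qquad v_3\,z_i^* .
\end{equation}

Given the desired masses and mixing matrix, take the Cholesky factorization
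\begin{equation}
V_{\rm CKM}\diag(m_d^2,m_s^2,m_b^2)V_{\rm CKM}^\dagger=M_0M_0^\dagger,\qquad
M_0=\begin{pmatrix}B&0\\ \ell&m_0\end{pmatrix}.
\label{chol}
\end{equation}
Here $B$ is an invertible $2\times2$ matrix, $\ell$ is a complex row, and $m_0$ is real and may have either sign. Let
\[
e_1=\tfrac1{\sqrt2}(1,i,0,0,0),\qquad e_2=\tfrac1{\sqrt2}(0,0,1,i,0),\qquad e_3=(0,0,0,0,1),
\]
and choose
\begin{equation}
z_i=-\frac{in}{v_1}\sum_{j=1}^2B_{ij}e_j,\qquad
g_3=\frac1{v_2}\Big[m_0e_3+\sum_{j=1}^2(\ell_je_j+\ell_j^*e_j^*)\Big].
\label{Yd}
\end{equation}
The vector $g_3$ is real, as required. In the orthonormal basis $(e_1,e_2,e_3,e_1^*,e_2^*)$ the mass matrix is
\begin{equation}
M_d=\begin{pmatrix}B&0&cB^*\\ \ell&m_0&\ell^*\\ 0&0&in\,(v_3/v_1)B^*\end{pmatrix}.
\label{Md}
\end{equation}

Since $M_d$ is block triangular, the upper $3\times3$ block of $(M_dM_d^\dagger)^{-1}$ is exactly $(M_0M_0^\dagger)^{-1}$. At fixed $n$ and $M_0$, the off-diagonal block is $O(v_1/v_3)$ and the lower block is $O(v_1^2/v_3^2)$. The light masses and the charged-current mixing thus equal the inputs of Eq.~(\ref{chol}) up to $O(v_1^2/v_3^2)$. By the implicit function theorem, a small shift of the inputs removes this correction from the measured masses and four CKM parameters when $v_3$ is large. Finally, $\det Y_d\propto m_0$, so the sign of $m_0$ selects $\bar\theta_{\rm tree}=0$ without changing masses or mixing. This proves (ii). In particular, the CKM phase does not decouple as $v_3\to\infty$.

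We call Eqs.~(\ref{Yu}) and (\ref{Yd}), together with an $SO(2)$ invariant potential and $n=1$, the \emph{symmetric solution}. Its two heavy down-type masses are determined by $BB^\dagger$, the upper block of Eq.~(\ref{chol}). At leading order,
\begin{equation}
M_1^2+M_2^2=\frac{v_3^2}{v_1^2}\sum_{q=d,s,b}m_q^2(1-|V_{tq}|^2),\qquad
M_1^2M_2^2=\frac{v_3^4}{v_1^4}(m_dm_sm_b)^2\sum_{q=d,s,b}\frac{|V_{tq}|^2}{m_q^2}.
\end{equation}
For illustration, neglect running and take $m_s/m_b=0.0186$, $m_d/m_s=0.05$, $|V_{td}|=0.0086$ and $|V_{ts}|=0.041$. Then $(M_1,M_2)\simeq(0.0036,\,0.046)\,m_bv_3/v_1$. With $v_1\simeq v_2$, both lie above a TeV when $v_3$ is a few times $10^7$~GeV or more.

\section{Radiative corrections}

Write the fluctuations about a neutral vacuum $\Psi_0$ as
\begin{equation}
\Psi=\Big(1+\sum_kX^k\varphi_k\Big)\Psi_0,
\end{equation}
where the $\varphi_k$ are the eighteen canonical real mass eigenstates, with Landau gauge masses $\mu_k$. By Eq.~(\ref{factor}), the Yukawa matrix of $\varphi_k$ is ${\cal N}^k{\cal M}$, where
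\begin{equation}
{\cal N}^k=X^k\oplus X^{k*}\oplus X^{k*}.
\end{equation}
Let ${\cal N}^k_{\alpha\beta}$ denote its elements between left-handed mass eigenstates of masses $m_\alpha$ and $m_\beta$. The Appendix shows that, for arbitrary real couplings, the complete one-loop correction is the convergent integral
\begin{equation}
\bar\theta^{(1)}=\frac12\int\!\frac{d^4p}{(2\pi)^4}\sum_k
\frac{\im\big[(\tr X^k)^2-\tr(X^kX^k)-\sum_{\alpha\beta}W_{\alpha\beta}\,{\cal N}^k_{\alpha\beta}{\cal N}^k_{\beta\alpha}\big]}{p^2+\mu_k^2},
\label{master}
\end{equation}
with $p$ Euclidean and
\begin{equation}
W_{\alpha\beta}(p^2)=\int_0^1\frac{m_\alpha^2m_\beta^2\,dx}{\left[xm_\alpha^2+(1-x)m_\beta^2+x(1-x)p^2\right]^2}.
\label{W}
\end{equation}
The first two terms come from the shift of the vacuum and the last from scalar exchange. Gauge bosons do not contribute.

If $X^k$ is Hermitian or anti-Hermitian, the bracket in Eq.~(\ref{master}) is real, because ${\cal N}^k_{\alpha\beta}{\cal N}^k_{\beta\alpha}=\pm|{\cal N}^k_{\alpha\beta}|^2$. The Goldstone bosons have anti-Hermitian $X^k$ and therefore drop out.

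We now evaluate Eq.~(\ref{master}) for any $SO(2)$ invariant potential with an $n=1$ vacuum, keeping the Yukawa couplings general. The rotations give opposite phases to $\phi$ and $\sigma$. As a function of the triplets $(\Phi_1,\Phi_2,\Phi_3)=(\phi,\rho,\sigma)$, the potential then depends only on $\Phi_r^\dagger\Phi_r$, $|\Phi_r^\dagger\Phi_s|^2$ and $\Delta+\Delta^*$. Both the potential and the vacuum are invariant under $X\to X^*$ and under conjugation of $X$ by diagonal unitary matrices. It follows that the real diagonal entries of $X$, the imaginary diagonal entries, and the three pairs $(X_{rs},X_{sr}^*)$ do not mix with one another.

Each pair contains a complex Goldstone boson. Orthogonality to it determines the physical field $H_{rs}$:
\begin{equation}
X_{rs}=\frac{\tau H_{rs}}{\sqrt{v_r^2+v_s^2}},\qquad
X_{sr}=\frac{\tau^{-1}H_{rs}^*}{\sqrt{v_r^2+v_s^2}},\qquad \tau=\frac{v_r}{v_s}.
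\end{equation}
For these modes $\tr X=0$ and $\tr X^2$ is real. Let $E_{rs}$ be the matrix units, and set ${\cal E}=E_{rs}\oplus0\oplus0$ and ${\cal F}=0\oplus E_{sr}\oplus E_{sr}$. Then
\begin{equation}
{\cal N}=\frac{H_{rs}(\tau{\cal E}+\tau^{-1}{\cal F})+H_{rs}^*(\tau^{-1}{\cal E}^\dagger+\tau{\cal F}^\dagger)}{\sqrt{v_r^2+v_s^2}} .
\end{equation}
Contracting $H_{rs}$ with $H_{rs}^*$ gives the combination
\[
|{\cal E}_{\alpha\beta}|^2+|{\cal F}_{\alpha\beta}|^2+\tau^2{\cal E}_{\alpha\beta}{\cal F}^*_{\alpha\beta}+\tau^{-2}{\cal E}^*_{\alpha\beta}{\cal F}_{\alpha\beta},
\]
plus the same with $\alpha\leftrightarrow\beta$. If $\mu_{rs}$ is the mass of $H_{rs}$, its contribution is thus
\begin{equation}
\bar\theta^{(1)}_{rs}=\Big(\frac1{v_r^2}-\frac1{v_s^2}\Big)\sum_{\alpha\beta}\im({\cal E}_{\alpha\beta}{\cal F}_{\alpha\beta}^*)
\int\!\frac{d^4p}{(2\pi)^4}\frac{W_{\alpha\beta}(p^2)}{p^2+\mu_{rs}^2}.
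\label{pair}
\end{equation}

\subsection{Neutral scalar couplings}

The diagonal modes have Hermitian or anti-Hermitian $X$ and contribute nothing. The remaining neutral field is $H_{13}$. For it, ${\cal E}$ acts only on up-type quarks and ${\cal F}$ only on down-type quarks, so ${\cal E}_{\alpha\beta}{\cal F}_{\alpha\beta}^*=0$. The neutral scalars therefore give no correction, whatever the Yukawa couplings are.

\subsection{Charged scalar couplings}

For the two charged fields we have
\begin{align}
H_{12}:&\qquad {\cal E}=|u_3\rangle\langle d_3|,\qquad {\cal F}=-\textstyle\sum_i|u_i\rangle\langle d_i|,\nonumber\\
H_{23}:&\qquad {\cal E}=|d_3\rangle\langle u_3'|,\qquad {\cal F}=-\textstyle\sum_i|d_i'\rangle\langle u_i|.
\end{align}
A nonzero ${\cal E}_{\alpha\beta}{\cal F}^*_{\alpha\beta}$ requires an up-type mass eigenstate with components in both $Q_{3L}$ and $Q_{iL}$. The eigenstates have no such mixing if
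\begin{equation}
h_i\cdot h_\eta=h_i\cdot h_\chi=0\qquad(i=1,2).
\label{align}
\end{equation}

We conclude that \emph{for an $SO(2)$ invariant potential with $n=1$, and up-type couplings obeying Eq.~(\ref{align}),}
\begin{equation}
\bar\theta^{(1)}=0
\label{zero}
\end{equation}
\emph{for all down-type Yukawa couplings.} No expansion in $v_1/v_3$ was made, and no quartic coupling was assumed small. The cancellation holds for each pair $(\alpha,\beta)$, so it does not depend on the form of $W_{\alpha\beta}$. The symmetric solution satisfies these conditions for any CKM matrix.

\subsection{Higher orders}

For the symmetric solution the Yukawa interactions take the form
\begin{align}
-{\cal L}_Y={}&y\,\bar Q_{3L}(\phi\, t_R+\sigma T_R)+\bar Q_{3L}\,\rho\,(g_3\cdot d_R)\nonumber\\
&+\bar Q_{iL}\left(\rho^*h_{ij}u_{jR}+\phi^*\kappa_{ij}d_{jR}+\sigma^*\varepsilon_{ij}D_{jR}\right)+{\rm H.c.},
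\label{sym}
\end{align}
where $\kappa=B/v_1$, $\varepsilon=i\kappa^*$ and $h=\diag(m_u,m_c)/v_2$. The columns of Eq.~(\ref{Md}) are now called $(d_1,d_2,d_3,D_1,D_2)_R$.

At $\ell=0$ the group $SO(2)$ extends to the whole Lagrangian, with charge $+1$ for $\phi,d_{jR},T_R$ and $-1$ for $\sigma,D_{jR},t_R$. The quark number of $(Q_3,t_R,T_R,d_{3R})$ is also conserved. Together with CP, these symmetries enforce the form of the potential and of Eq.~(\ref{sym}). They are broken only by $|\ell|/v_2\le m_b/v_2$, so for $v_2\sim v_1$ the solution is technically natural. We impose it on the renormalized couplings at the scale $v_3$. The departures that loops generate are included in the following counting, which uses flavor invariants in the manner of Refs.~\cite{EG,VV}.

Multiply the small couplings $g_3,h,\kappa,\varepsilon$ by a common factor $t$. We match onto the standard model at leading order in $v_{1,2}/M_1$, in two steps. The first removes the particles with masses of order $v_3$, and its diagrams are power series in the small couplings. The second removes $D_1$ and $D_2$. Its diagrams depend on $M_{1,2}$ through ratios, logarithms and positive powers of $M_{1,2}/v_3=O(t)$. The singlet mass terms vanish with $\varepsilon$, by the rephasing (d) below extended to all of $d_R$, so diagonalizing them introduces no negative power of $t$.

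No inverse light Yukawa coupling arises in $\arg\det$ either. Gauge interactions of the right-handed quarks are flavor universal, so the first flavor-dependent vertex on an external right-handed line is a Yukawa vertex. A corrected mass or Yukawa matrix is therefore the tree-level one multiplied on the left by a power series, and the tree-level determinant factors out. Wave-function corrections are Hermitian and add no phase.

Now make $\varepsilon$ diagonal and positive. Without $g_3$, $h$ and $\kappa$, the Lagrangian and the vacuum are real in the fields $\phi,\rho,\sigma$. The correction to $\bar\theta$ is thus a sum of imaginary parts of monomials in $g_3,h,\kappa$ and their conjugates, with real coefficients that depend on $\varepsilon$. Each monomial must be neutral under the following rephasings:
\begin{enumerate}
\item[(a)] each of $u_{1R},u_{2R},d_{1R},d_{2R},d_{3R}$;
\item[(b)] each pair $(Q_{iL},D_{iR})$;
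\item[(c)] the set $(Q_{3L},t_R,T_R)$;
\item[(d)] $\phi\to e^{i\omega}\phi$, $\rho\to e^{-i\omega}\rho$, compensated by $t_R$ and the leptons.
\end{enumerate}
Applying (a), (c) and (d) in turn shows that $h$, $g_3$ and $\kappa$ each occur as often as their conjugates. By (a) and (b), a quadratic monomial is then a squared modulus, and so is a monomial in $g_3$ alone. Nothing contributes below order $t^4$.

A term of order $t^4$ would be quartic in $g_3,h,\kappa$, with no additional power of $\varepsilon$. It could arise in two ways.

First, it could come from the first step at $\varepsilon=0$. Flavor covariance then allows only $|\kappa g_3^\dagger|^2$ and invariants of second degree in the Hermitian quantities $\kappa\kappa^\dagger$, $hh^\dagger$ and $g_3g_3^\dagger$. All of these are real.

Second, it could come from the renormalizable theory below $v_3$. Let $\hat Y_u$ and $\hat Y_d$ be its Higgs couplings, and let $\Pi$ project on the light singlets, on $D_{1R}$ or on $D_{2R}$. The invariants are traces of products of $\hat Y_u\hat Y_u^\dagger$ and the matrices $\hat Y_d\Pi\hat Y_d^\dagger$. A complex trace needs at least two of the latter, which already supply $t^4$. We may therefore use the couplings at leading order in $t$. At that order $\hat Y_u\hat Y_u^\dagger\propto\diag(0,0,1)$, and the rows of $\hat Y_d$ are proportional to $\kappa$ and $g_3$, with $\kappa$ vanishing on $D_{jR}$. We can diagonalize $\kappa$, make $g_3$ real by rephasing the five singlets, and compensate with the left-handed doublets and $D_{jL}$. All traces are then real.

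Odd powers of $t$ are absent, because $t\to-t$ is a field redefinition. At every loop order the matching correction consequently obeys
\begin{equation}
\bar\theta=O(t^6)\quad\text{up to powers of }\ln t,
\label{six}
\end{equation}
and every term contains at least two factors of $h$ or $\kappa$. This completes (iii).

We have not computed the coefficient, so the following number is only an estimate. By Eq.~(\ref{zero}) at least two loops are needed. Take $v_1=v_2$ and TeV-scale masses $m_b\simeq2.4$~GeV and $m_c\simeq0.5$~GeV. Then $|g_3|\le\sqrt2\,m_b/v_2$, the entries of $\kappa$ are smaller than $m_c/v_2$, and
\begin{equation}
|\bar\theta|\sim\frac{|g_3|^4\,(m_c/v_2)^2}{(16\pi^2)^2}\lesssim10^{-15}.
\end{equation}
This leaves five orders of magnitude for logarithms, mass ratios and numerical factors. The corrections generated within the standard model are known to be negligible~\cite{EG}.

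\section{Conclusions}

The vacuum of the three-triplet 3-3-1 model with right-handed neutrinos has two gauge invariant phases. The phase of $\det(\eta,\rho,\chi)$ is the only one in the quark mass determinant, and every renormalizable CP invariant potential with $f\neq0$ sets it to $0$ or $\pi$. The phase of $\eta^\dagger\chi$ can be large at the global minimum and can supply the whole CKM phase. The model thus achieves what the Nelson--Barr texture is designed to do, with no new field or texture symmetry.

The tree-level result is automatic, but the smallness of the loops is not. For generic couplings Eq.~(\ref{master}) is a constraint to be imposed. For the symmetric solution it vanishes, and the higher orders obey Eq.~(\ref{six}). Our analysis is restricted to the renormalizable Lagrangian, and the hierarchy $v_3\gg v_{1,2}$ requires the usual tuning. As in other models of SCPV, higher-dimensional operators must be sufficiently suppressed and the domain walls must be inflated away~\cite{dine}.

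\appendix
\section{The one-loop correction}

We extract the coefficient of $G\tilde G$ in a constant gluon background, following Refs.~\cite{hisano,banno}. Our one-loop correction corresponds to their two-loop vacuum diagrams. We use Landau gauge and write $X=\sum_kX^k\varphi_k$ and ${\cal N}=\sum_k{\cal N}^k\varphi_k$.

In the mass basis ${\cal M}=(1+{\cal N})\,m$. The Euclidean quark propagator is $(m_\alpha-\slashed D)S_\alpha$, where $S_\alpha=(-D^2+\Sigma+m_\alpha^2)^{-1}$ and $\Sigma\propto\sigma_{\mu\nu}G_{\mu\nu}$. Expand the logarithm of the quark determinant to second order in ${\cal N}$. The terms with one ${\cal N}$ and one ${\cal N}^\dagger$ carry the real factor $|{\cal N}^k_{\alpha\beta}|^2$. They are the same as in a CP invariant theory and give no $G\tilde G$. The CP odd terms, summed over flavors and integrated over positions, are
\begin{equation}
i\im({\cal N}_{\alpha\alpha})\,m_\alpha^2\tr[\gamma_5S_\alpha(x,x)]
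-\frac i2\im\big[{\cal N}_{\alpha\beta}(x){\cal N}_{\beta\alpha}(y)\big]m_\alpha^2m_\beta^2\tr[\gamma_5S_\beta(x,y)S_\alpha(y,x)].
\end{equation}
A trace with $\gamma_5$ needs two insertions of $\Sigma$, so at order $G^2$ we may replace $D$ by $\partial$. Each insertion acts as a common shift of the squared masses. The coefficients of $\tr(\gamma_5\Sigma^2)$ in the two terms follow from
\begin{gather}
m_\alpha^2\int\!\frac{d^4q}{(2\pi)^4}\frac1{(q^2+m_\alpha^2)^3}=\frac1{32\pi^2},\nonumber\\
\frac{m_\alpha^2m_\beta^2}2\Big(\frac{\partial}{\partial m_\alpha^2}+\frac{\partial}{\partial m_\beta^2}\Big)^2\!\int\!\frac{d^4q}{(2\pi)^4}\frac1{(q^2+m_\alpha^2)[(q+p)^2+m_\beta^2]}=\frac{W_{\alpha\beta}}{32\pi^2}.
\end{gather}
The first term is the chiral anomaly and fixes the normalization. Hence
\begin{equation}
\bar\theta^{(1)}=\im\langle\tr{\cal N}\rangle-\frac12\int\!\frac{d^4p}{(2\pi)^4}\sum_{k,\alpha,\beta}\frac{W_{\alpha\beta}\im({\cal N}^k_{\alpha\beta}{\cal N}^k_{\beta\alpha})}{p^2+\mu_k^2}.
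\label{exchange}
\end{equation}
As a check, $W_{\alpha\beta}(0)=1$, so a constant fluctuation gives the expansion of $\arg\det(1+{\cal N})$.

A real gauge field couples through Hermitian matrices $T^L$ and $T^R$. All right-handed quarks of a given charge have the same quantum numbers, so $T^R$ is diagonal in the mass basis. Gauge boson exchange involves only $|T^L_{\alpha\beta}|^2$, $(T^R_{\alpha\alpha})^2$ and $T^L_{\alpha\alpha}T^R_{\alpha\alpha}$. These are real and give no $G\tilde G$.

To find the tadpole $\langle\tr{\cal N}\rangle$, vary the one-loop effective potential along $\Psi\to e^{i\omega}\Psi$. The gauge boson and fermion masses are unchanged. The tree potential varies by $\delta V=-6f\im\Delta$ per unit $\omega$. Since the transformation is orthogonal on the real fields, the scalar loop varies by
\[
\frac12\int\!\frac{d^4p}{(2\pi)^4}\sum_k\frac{\partial_k^2\,\delta V}{p^2+\mu_k^2},\qquad \partial_k=\frac{\partial}{\partial\varphi_k}.
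\]
Stationarity therefore says that $\im\langle\Delta\rangle=0$ to this order. With $\Delta=\Delta_0\det(1+X)$ and $\Delta_0$ real, we obtain
\begin{equation}
\im\langle\tr{\cal N}\rangle=-\im\langle\tr X\rangle=\tfrac12\im\big\langle(\tr X)^2-\tr X^2\big\rangle .
\end{equation}
Substitution in Eq.~(\ref{exchange}) gives Eq.~(\ref{master}). The counterterms are real and, by Eq.~(\ref{tree}), contribute nothing.

It remains to check convergence. The first two terms in Eq.~(\ref{master}) equal $\partial_k^2\Delta/\Delta_0$. Their $1/p^2$ coefficient vanishes because $\Delta$ is holomorphic. Their $1/p^4$ coefficient is proportional to $\sum_{kl}(\partial_k\partial_lV)(\partial_k\partial_l\Delta)$. By gauge invariance this is a real combination of $\Delta$ and $f\tr\Psi^\dagger\Psi$, so it is real in the vacuum.

For the last term, $W_{\alpha\beta}=(m_\alpha^2+m_\beta^2)/p^2+O(p^{-4}\ln p^2)$. Its $1/p^4$ coefficient is proportional to $\sum_k\tr({\cal M}^{-1}\Gamma^k{\cal M}^\dagger\Gamma^k)$, with $\Gamma^k={\cal N}^k{\cal M}$. Gauge and CP covariance give $\sum_k\Gamma^k{\cal M}^\dagger\Gamma^k=(\Psi\oplus\Psi^*\oplus\Psi^*)\,\delta{\cal Y}$ with $\delta{\cal Y}$ real. The trace equals $\tr({\cal Y}^{-1}\delta{\cal Y})$ and is also real. The imaginary part in Eq.~(\ref{master}) is therefore integrable.

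\end{document}
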